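\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{thmtools}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cl}{c_{\textnormal{lbl}}}
\newcommand{\cu}{c_{\textnormal{unl}}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fix}{fix}
\newcommand{\tpo}{\texorpdfstring{$(\mathbf{3}+\mathbf{1})$}{(3+1)}}
\newcommand{\tpt}{\texorpdfstring{$(\mathbf{2}+\mathbf{2})$}{(2+2)}}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{proposition}
\declaretheorem[numberlike=theorem, style=definition]{definition}
\declaretheorem[numberlike=theorem, style=definition]{remark}
\declaretheorem[numberlike=theorem, style=definition]{example}
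\declaretheorem[numberlike=theorem, style=definition]{construction}
\declaretheorem[numbered=no, style=definition]{outline}
\numberwithin{equation}{section}

\title[Posets beyond the $(\mathbf{3}+\mathbf{1})$-free case]{Structure and enumeration of posets beyond the $(\mathbf{3}+\mathbf{1})$-free case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guay-Paquet, Morales and Rowland counted \tpo-free posets in terms of bicoloured graphs, and deduced that the two families have asymptotically the same size. We extend both results. First, we obtain labelled and unlabelled generating functions for a hereditary class which contains all \tpo-free posets, all interval orders, and almost all posets. Second, we determine the asymptotic size of every hereditary class which contains the posets of height two. This includes the $Q$-free posets for every $Q$ of height at least three. Either the class contains almost all posets, or its size is asymptotic to $\kappa n^k$ times the number of bicoloured graphs, where $\kappa$ and $k$ are read off from a Young diagram. Every Young diagram arises from a single forbidden poset.
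\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A class of finite posets is \emph{hereditary} if it is closed under isomorphism and under taking induced subposets. The basic example is the class of \emph{$Q$-free} posets, those with no induced copy of a given poset $Q$. We write $\mathbf{i}+\mathbf{j}$ for the disjoint union of chains with $i$ and $j$ vertices.

The \tpt-free posets are the interval orders~\cite{Fi}, and their generating functions are known with unlabelled~\cite{BCDK} and labelled~\cite{CDK} vertices. Claesson~\cite{Cl} recently lifted these formulas to species. For \tpo-free posets, Lewis and Zhang~\cite{LZ} treated the graded case and Guay-Paquet, Morales and Rowland~\cite{GMR} treated the general case. Let
\[
  B(u,v)=\sum_{a,b\ge0}2^{ab}\,\frac{u^a}{a!}\,\frac{v^b}{b!}
  \qquad\text{and}\qquad
  b(n)=\sum_{i=0}^n\binom ni2^{i(n-i)}
\]
be the generating function and the number of labelled bicoloured graphs. By~\cite[Theorem~3.1]{GMR}, the exponential generating function for \tpo-free posets is $S\big(e^x-1,\,2e^{-x}-1-B(x,x)^{-1}\big)$, where
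\begin{equation}\label{eq:cubic}
  S(c,t)=1+\frac{c}{1+c}S(c,t)^2+tS(c,t)^3 .
\end{equation}
By~\cite[Theorem~4.4]{GMR}, their number is asymptotic to $b(n)$. Both theorems have unlabelled versions.

Much less is known for a general hereditary class. Brightwell, Grable and Pr\"omel~\cite{BGP} showed that there are $2^{o(n^2)}$ $Q$-free posets on $n$ vertices if $Q$ has height at most two, and $2^{n^2/4+o(n^2)}$ otherwise. Balogh, Bollob\'as and Morris~\cite{BBM} noted the same dichotomy for all hereditary classes. The class of all posets was counted asymptotically by Kleitman and Rothschild~\cite{KR}, with refinements by Brightwell, Pr\"omel and Steger~\cite{BPS} and by Lim Li~\cite{Li}.

In this paper we carry the exact enumeration of~\cite{GMR} to a class containing almost all posets, and its asymptotic enumeration to every hereditary class of size $2^{n^2/4+o(n^2)}$.

For the exact result, represent the vertices by intervals of positive length as for an interval order, but decide freely whether two vertices are comparable when their intervals meet in a single point. We call the resulting posets \emph{tangled interval orders}. They include all \tpo-free posets, all \tpt-free posets and almost all posets. They are characterized by one forbidden poset of each odd size from five on, the first being $\mathbf3+\mathbf2$. Write $B(u,v)^{-1}=\sum\beta_{a,b}u^av^b$. We show that their exponential generating function is $F(x,0)$, where $F(x,u)\in\QQ[u][[x]]$ is the unique solution of
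\begin{equation}\label{eq:intro-exact}
  \sum_{a,b\ge0}\beta_{a,b}\,(xu)^a\,\frac{\partial^bF}{\partial u^b}=1 .
\end{equation}
The numbers of labelled tangled interval orders for $n=0,1,\dots,6$ are
\begin{quote}
1, 1, 3, 19, 219, 4111, 117063.
\end{quote}
The same equation in more variables gives the cycle index series, and hence the unlabelled numbers.

For the asymptotic result, write $\prec$ for the strict order relation. An \emph{$h$-layering} of a poset is an ordered partition $(V_0,\dots,V_{h-1})$ of its vertices into possibly empty sets such that, for $x\in V_i$ and $y\in V_j$,
\[
  j\ge i+2\quad\Longrightarrow\quad x\prec y\quad\Longrightarrow\quad j\ge i+1 .
\]
The relations between consecutive layers are arbitrary. A poset with an $h$-layering is \emph{$h$-layered}. The \emph{shape} of a $4$-layering is $(|V_0|,|V_3|)$, and the \emph{diagram} of a hereditary class $\CC$ is
\[
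  \Lambda=\{(a,d)\in\NN^2:\text{every poset with a $4$-layering of shape $(a,d)$ lies in $\CC$}\},
\]
where $\NN=\{0,1,2,\dots\}$. If $\Lambda$ is empty then $\CC$ has size $2^{o(n^2)}$, and if $\Lambda$ is infinite then $\CC$ contains almost all posets. In every other case we show that the number of posets in $\CC$ with $n$ labelled vertices is asymptotic to
\begin{equation}\label{eq:intro-asympt}
  b(n)\,\Big(\frac n2\Big)^k\sum_{\substack{(a,d)\in\Lambda\\a+d=k}}\frac{2^{-ad}}{a!\,d!},
  \qquad\text{where } k=\max_{(a,d)\in\Lambda}(a+d).
\end{equation}
For unlabelled vertices one divides by $n!$. The \tpo-free posets have $\Lambda=\{(0,0)\}$.

Our tool for~\eqref{eq:intro-exact} is the decomposition of bicoloured graphs into clone sets and tangles from~\cite{GMR}. We apply it to a graph with two copies of each vertex, which removes the need for levels. The proof of~\eqref{eq:intro-asympt} is independent of this. It combines stability for triangle-free graphs with an induction in the manner of~\cite{KR}.

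\begin{remark}
Two problems are not solved here. We have no exact formula for all $(\mathbf3+\mathbf2)$-free posets, which agree with tangled interval orders only up to six vertices. We also add nothing about the asymptotics of classes with empty diagram. That range includes counting bicoloured graphs with no complete bipartite subgraph of a given size, and so involves the Zarankiewicz problem.
\end{remark}

\begin{outline}
\autoref{sec:structure} characterizes and decomposes tangled interval orders, \autoref{sec:enumeration} counts them, and \autoref{sec:asympt} treats general hereditary classes. The main results are \autoref{thm:bijection}, \autoref{thm:enum} and \autoref{thm:asympt}.
\end{outline}

\section{Structure}\label{sec:structure}

Throughout, $P=(V,\prec)$ is a finite poset, subposets are induced, and we write $D(x)=\{y:y\prec x\}$ and $U(x)=\{y:x\prec y\}$.

\subsection{Tangled interval orders}

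\begin{definition}[tangled interval order]
The poset $P$ is a \emph{tangled interval order} if there are real numbers $l(x)<r(x)$ for $x\in V$ such that
\begin{equation}\label{eq:sandwich}
  r(x)<l(y)\quad\Longrightarrow\quad x\prec y\quad\Longrightarrow\quad r(x)\le l(y).
\end{equation}
\end{definition}

Every relation satisfying~\eqref{eq:sandwich} is a partial order. It is irreflexive because $l(x)<r(x)$, and transitive because $x\prec y\prec z$ gives $r(x)\le l(y)<r(y)\le l(z)$.

\begin{example}
Interval orders are tangled interval orders. So is every poset with a layering: give the vertices of $V_i$ the interval $[i,i+1]$. The levels of a \tpo-free poset form a layering~\cite[Proposition~2.5]{GMR}, and almost all posets are $3$-layered~\cite{KR}.
\end{example}

\subsection{The canonical partition}

A \emph{bipartite tournament} is an orientation of a complete bicoloured graph. It carries the same information as a bicoloured graph. Following~\cite{GMR}, we call it a \emph{tangle} if it is strongly connected and has more than one vertex. The next lemma comes from the proof of~\cite[Proposition~3.6]{GMR}.

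\begin{lemma}\label{lem:canonical}
A bipartite tournament has a unique ordered partition $(K_1,K_2,\dots)$ into nonempty blocks such that:
\begin{enumerate}[({K}1)]
\item each block is monochromatic or induces a tangle;
\item every edge between two blocks is directed towards the later block; and
\item no two consecutive blocks are monochromatic of the same colour.
\end{enumerate}
If $p$ and $q$ have the same colour and $p$ is in an earlier block than $q$, then there is a directed path of length two from $p$ to $q$.
\end{lemma}

\begin{proof}
The last statement follows from (K1)--(K3). The middle vertex of the path can be taken in the block of $p$ or of $q$ if one of these is a tangle, and in a block between them otherwise.

Hence the blocks are forced. The tangles are the nontrivial strongly connected components, and two of the remaining vertices share a block exactly when they have the same colour and the same out-neighbours. Any two of the sets so defined are joined by a directed path of length at most two, and contracting them leaves an acyclic digraph. So exactly one ordering satisfies (K2). It satisfies (K3) as well, because a path between two monochromatic blocks of the same colour must pass through a third block.
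\end{proof}

This is the \emph{canonical partition}, and its monochromatic blocks are the \emph{clone sets}.

\begin{construction}\label{cons:ends}
Given a poset $P$, give each $x\in V$ a \emph{left end} $x^-$ and a \emph{right end} $x^+$. Form a bipartite tournament with colour classes $V^-$ and $V^+$ by putting $x^+\to y^-$ if $x\prec y$, and $y^-\to x^+$ otherwise. Let $\lambda(x)$ and $\rho(x)$ be the indices of the blocks of its canonical partition which contain $x^-$ and $x^+$.
\end{construction}

Since $x^-\to x^+$, we always have $\lambda(x)\le\rho(x)$.

\subsection{Forbidden subposets}

\begin{definition}[the posets $R_m$]
For $m\ge2$, the poset $R_m$ has the $2m+1$ vertices $p_0,\dots,p_m,q_0,\dots,q_m$, where $p_0=q_m$. Its only relations are given by
\begin{equation}\label{eq:Rm}
  p_i\prec q_j\quad\Longleftrightarrow\quad j=i\ \text{ or }\ j\le i-2 .
\end{equation}
\end{definition}

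The only chain with three vertices in $R_m$ is $p_m\prec p_0\prec q_0$, and $R_2=\mathbf3+\mathbf2$.

\begin{theorem}\label{thm:bijection}
The following are equivalent for a poset $P$:
\begin{enumerate}[(i)]
\item $P$ is a tangled interval order;
\item $P$ is $R_m$-free for all $m\ge2$;
\item $\lambda(x)<\rho(x)$ for all $x\in V$.
\end{enumerate}
Moreover, \autoref{cons:ends} is a bijection from the tangled interval orders on $V$ to the bipartite tournaments on $V^-\cup V^+$ in which each $x^-$ lies in an earlier block than $x^+$. It commutes with permutations of $V$.
\end{theorem}

\begin{proof}
If (iii) holds, then $l=\lambda$ and $r=\rho$ satisfy~\eqref{eq:sandwich} by (K2), which gives~(i). If (i) holds, then a copy of $R_m$ would give
\[
  r(p_0)\le l(q_0)\le r(p_1)\le\dots\le r(p_m)\le l(q_m)=l(p_0),
\]
which is impossible. This gives (ii).

Suppose that (iii) fails. Then both ends of some vertex lie in one tangle, so there is a directed path from its right end to its left end. Choose a shortest such path over all vertices, say
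\[
  p_0^+\to q_0^-\to p_1^+\to q_1^-\to\dots\to p_m^+\to q_m^-,\qquad p_0=q_m .
\]
Irreflexivity excludes $m=0$ and transitivity excludes $m=1$. By minimality, every edge between nonconsecutive vertices of the path points backwards, so~\eqref{eq:Rm} holds.

It remains to exclude other relations and coincidences. If $p_i\prec p_j$, then $p_i\prec q_j$, so $j<i$. The path $p_j^+\to\dots\to p_i^+\to p_j^-$ has length $2(i-j)+1$, so minimality gives $(i,j)=(m,0)$. In the same way, $q_i\prec q_j$ gives $j<i$ and a path $q_i^+\to q_j^-\to\dots\to q_i^-$, so again $(i,j)=(m,0)$. These two relations are already among those in~\eqref{eq:Rm}. Finally, $q_i\preceq p_j$ implies $p_i\prec p_j$, so it occurs only as $q_m=p_0$. Thus we have an induced copy of $R_m$, and (ii) fails.

For the last statement, take a tournament in which each $x^-$ is in an earlier block than $x^+$. Define $x\prec y$ to mean $x^+\to y^-$. The block indices satisfy~\eqref{eq:sandwich}, so this is a tangled interval order, and we have inverted the construction. Neither map depends on the names of the vertices.
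\end{proof}

\subsection{Two subclasses}

We now locate the two previously enumerated classes within this description.

\begin{proposition}\label{prop:subclasses}
A tangled interval order is \tpt-free iff its canonical partition has no tangles. It is \tpo-free iff:
\begin{enumerate}[({N}1)]
\item there are no vertices $w,x$ with $\lambda(w)<\lambda(x)$ and $\rho(x)<\rho(w)$; and
\item the vertices whose left ends lie in a given tangle have their right ends in a single clone set, and likewise with left and right exchanged.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K$ be a tangle, and order the distinct sets $D(x)$ with $x^-\in K$ by inclusion. There are at least two of them, since $K$ is strongly connected. We claim that their incomparability graph is connected. Otherwise they split into two nonempty families, with each set of the first contained in each set of the second. Let $E$ be the union of the first family. Then no edge from the rest of $K$ enters
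\[
  \{x^-\in K: D(x)\text{ is in the first family}\}\cup\{y^+\in K:y\in E\},
\]
a contradiction. In particular, a tangle gives two incomparable down-sets, and hence a copy of $\mathbf2+\mathbf2$. Conversely, such a copy gives a directed $4$-cycle, and hence a tangle.

A poset contains $\mathbf3+\mathbf1$ iff it has vertices $w,x$ with $D(x)\not\subseteq D(w)$ and $U(x)\not\subseteq U(w)$. Equivalently, there are paths of length two from $w^-$ to $x^-$ and from $x^+$ to $w^+$. Such paths give $\lambda(w)\le\lambda(x)$ and $\rho(x)\le\rho(w)$, with equality only inside a tangle, so (N1) or (N2) fails.

Now let $P$ be \tpo-free. Then (N1) holds by \autoref{lem:canonical}. Vertices with incomparable down-sets have equal up-sets, so by the claim all vertices with left end in $K$ have the same up-set. Their right ends therefore lie in one block. If this block were a tangle, the dual argument would give them all the same down-set, which is false. This and its dual prove (N2).
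\end{proof}

\section{Enumeration}\label{sec:enumeration}

We count the tangled interval orders fixed by each permutation, which covers the labelled and unlabelled cases together. In this section $a,b,i,j$ denote finitely supported sequences of nonnegative integers, and we use multi-index notation for powers, factorials, binomial coefficients and derivatives. A permutation has \emph{type} $a$ if it has $a_p$ cycles of length $p$ for each $p\ge1$. In variables $\uu=(u_1,u_2,\dots)$ and $\vv=(v_1,v_2,\dots)$, put
\[
  B(\uu,\vv)=\sum_{a,b}2^{\sum_{p,q}\gcd(p,q)a_pb_q}\,\frac{\uu^a}{a!}\frac{\vv^b}{b!},
  \qquad
  1-B(\uu,\vv)^{-1}=\sum_{a,b}w(a,b)\,\frac{\uu^a}{a!}\frac{\vv^b}{b!}.
\]
The power of $2$ is the number of bipartite tournaments fixed by a permutation with types $a$ and $b$ on the two colour classes. Note that $w(0,0)=0$.

\begin{theorem}\label{thm:enum}
There is a unique power series $F(\xx,\uu)$ in $\xx=(x_1,x_2,\dots)$, with coefficients polynomial in $\uu$, such that
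\begin{equation}\label{eq:main}
  F=1+\sum_{a,b}\frac{w(a,b)}{a!\,b!}\,\xx^a\uu^a\,\partial_{\uu}^{\,b}F .
\end{equation}
If $\fix(i)$ is the number of tangled interval orders fixed by a permutation of type~$i$, then
\[
  F(\xx,0)=\sum_i\fix(i)\,\frac{\xx^i}{i!}.
\]
Setting $\xx=(x,0,0,\dots)$ gives the exponential generating function for labelled tangled interval orders. Setting $\xx=(x,x^2/2,x^3/3,\dots)$ gives the ordinary generating function for unlabelled tangled interval orders.
\end{theorem}

\begin{proof}
Move the sum in~\eqref{eq:main} to the left side. Since $B(0,\vv)=\exp(\sum_q v_q)$, the terms free of $\xx$ form the operator $\exp(-\sum_q\partial/\partial u_q)$. This is the shift $u_q\mapsto u_q-1$, which is invertible on polynomials. So the equation determines the coefficients of $F$ recursively.

By \autoref{prop:recurrence} below, the series $\sum_{i,j}f(i,j)\,\uu^{i-j}\xx^i/i!$ satisfies~\eqref{eq:main}, and $f(i,i)=\fix(i)$. The unlabelled statement is Burnside's lemma, since the permutations of type $i$ form a proportion $1/(i!\prod_p p^{i_p})$ of their symmetric group.
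\end{proof}

\subsection{Listings}

We first remove condition (K3) by introducing signs. Signed ordered partitions are used for interval orders in a similar way in~\cite{CH,Cl}.

\begin{definition}[listing]
Let $\sigma$ be a colour-preserving permutation of a bicoloured set. A \emph{$\sigma$-listing} is an ordered partition of this set into nonempty $\sigma$-invariant blocks, each of which is monochromatic or is equipped with a $\sigma$-invariant tangle. Its \emph{sign} is the product of $(-1)^{c-1}$ over the monochromatic blocks, where $c$ is the number of cycles of $\sigma$ in the block. By rule (K2), a listing \emph{represents} a $\sigma$-invariant bipartite tournament.
\end{definition}

\begin{proposition}\label{prop:signs}
The signs of the $\sigma$-listings representing a given $\sigma$-invariant bipartite tournament add up to $1$. If $\sigma$ has types $a$ and $b$ on the two colour classes, then the signs of the $\sigma$-listings with one block add up to $w(a,b)$.
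\end{proposition}

\begin{proof}
By the uniqueness in \autoref{lem:canonical}, each block of the canonical partition is $\sigma$-invariant. For the same reason, merging the runs of monochromatic blocks of equal colour in a listing gives the canonical partition. So the listings of a tournament are obtained by choosing an ordered partition of the set of cycles in each clone set. For a clone set with $c$ cycles, the signed number of choices is
\[
  c!\,[z^c]\sum_{r\ge0}(1-e^{-z})^r=c!\,[z^c]\,e^z=1 .
\]

Now regard the cycles of $\sigma$ as labelled objects, with one sort for each length and colour. Let $W(\uu,\vv)$ be the signed exponential generating function for single blocks. A listing is a sequence of blocks, so the first statement gives $B=1/(1-W)$, that is, $W=1-B^{-1}$.
\end{proof}

\subsection{Partial listings}

Let $\sigma$ be a permutation of $V$ of type $i$. A \emph{partial listing} of type $(i,j)$ consists of a $\sigma$-invariant set $J\subseteq V$ on which $\sigma$ has type $j$, together with a $\sigma$-listing of $V^-\cup J^+$ in which $x^-$ is in an earlier block than $x^+$ for every $x\in J$. Let $f(i,j)$ be the sum of their signs. Thus $f(0,0)=1$, and we put $f(i,j)=0$ unless $0\le j\le i$.

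\begin{proposition}\label{prop:recurrence}
We have $f(i,i)=\fix(i)$, and for $0\le j\le i\ne0$,
\begin{equation}\label{eq:recurrence}
  f(i,j)=\sum_{a\le i-j}\ \sum_{b\le j}w(a,b)\binom ia\binom{i-a-j+b}{b}f(i-a,j-b).
\end{equation}
\end{proposition}

\begin{proof}
Merging consecutive monochromatic blocks of equal colour does not affect whether $x^-$ precedes $x^+$. So the first statement follows from \autoref{thm:bijection} and \autoref{prop:signs}.

For the second, let the last block have type $a$ on its left ends and type $b$ on its right ends. Its left ends belong to vertices outside $J$, and can be chosen in $\binom ia$ ways. The earlier blocks form an arbitrary partial listing of type $(i-a,j-b)$ on the other vertices. The right ends of the last block are then chosen from the $i-a-j+b$ cycles of those vertices whose right ends are still unused. The last block itself contributes $w(a,b)$.
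\end{proof}

This completes the proof of \autoref{thm:enum}.

\begin{example}
In the labelled case all indices are integers, \eqref{eq:main} becomes~\eqref{eq:intro-exact}, and~\eqref{eq:recurrence} gives the first $n$ terms in $O(n^4)$ arithmetic operations. For $n=5$, the values $f(5,0),\dots,f(5,5)$ are $1$, $80$, $1180$, $5140$, $8150$, $4111$. The last number counts the $4231$ posets on five labelled vertices except for the $120$ copies of $\mathbf3+\mathbf2$.
\end{example}

The next two remarks show how the known formulas arise as special cases.

\begin{remark}
By \autoref{prop:subclasses}, omitting the terms of~\eqref{eq:main} with both $a\neq0$ and $b\ne0$ counts interval orders. The equation becomes $F(\xx,\uu-\mathbf1)=1+(1-e^{-\sum_p x_pu_p})F(\xx,\uu)$. Iterating it gives
\[
  F(\xx,0)=\sum_{m\ge0}\prod_{r=1}^m\big(1-e^{-r(x_1+x_2+\cdots)}\big),
\]
which is the cycle index formula of~\cite{Cl} and contains those of~\cite{BCDK,CDK}.
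\end{remark}

\begin{remark}
For a \tpo-free poset, draw one arc for each distinct pair $(\lambda(x),\rho(x))$. Split each clone set into consecutive points, one for each incident arc, ordered by the other ends of the arcs. By (N1) and (N2), this is the arc diagram of a nonnesting set partition with parts of sizes two and three. A part of size two carries a nonempty set of vertices, and a part of size three carries a tangle. Merging the runs of smallest elements of parts, and the runs of largest elements, reverses the process. The only restriction is that no two parts have the form $\{p,q\},\{p+1,q+1\}$.

Nonnesting and noncrossing partitions with given part sizes are equinumerous~\cite{At}. So without the restriction the generating function satisfies $G=1+cG^2+tG^3$, where $c$ and $t$ mark the two sizes. The restriction replaces $c$ by $c/(1+c)$, which gives~\eqref{eq:cubic}.
\end{remark}

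\section{Asymptotics}\label{sec:asympt}

Let $\CC$ be a hereditary class with diagram $\Lambda$. Let $\cl(n)$ and $\cu(n)$ count its members with $n$ labelled and unlabelled vertices. We can always add a vertex to a layer, so $\Lambda$ is a down-set in $\NN^2$.

The two extreme cases follow from earlier work. If $\Lambda$ is empty, then $\CC$ omits a poset of height at most two, and $\cl(n)\le2^{o(n^2)}$ by~\cite{BGP}. If $\Lambda$ is infinite, then it contains a coordinate axis, so $\CC$ contains all $3$-layered posets. It then contains almost all posets, labelled~\cite{KR} or unlabelled~\cite{Pr}. Our result covers all other classes.

\begin{theorem}\label{thm:asympt}
Let $\CC$ be a hereditary class whose diagram $\Lambda$ is finite and nonempty, and put
\[
  N(n)=\sum_{(a,d)\in\Lambda}2^{-ad}\sum_{i=0}^n\binom ni\binom ia\binom{n-i}d2^{i(n-i)} .
\]
There is an $\eps>0$ such that:
\begin{enumerate}[(i)]
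\item $\cl(n)=\big(1+O(2^{-\eps n})\big)N(n)$;
\item $\cu(n)=\big(1+O(2^{-\eps n})\big)N(n)/n!$; and
\item all but a proportion $O(2^{-\eps n})$ of the $n$-vertex posets in $\CC$, labelled or unlabelled, have a $4$-layering with shape in $\Lambda$.
\end{enumerate}
Moreover, $N(n)$ is asymptotic to~\eqref{eq:intro-asympt}.
\end{theorem}

For the $Q$-free posets, $\Lambda$ consists of the pairs $(a,d)$ such that $Q$ has no $4$-layering with $|V_0|\le a$ and $|V_3|\le d$. So it can be found by inspecting $Q$; see \autoref{table:asympt}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Forbidden poset & Diagram & Labelled asymptotics\\ \midrule
$\mathbf3+\mathbf1$ or $P_{1,2,1}$ & $\{(0,0)\}$ & $b(n)$\\
$P_{1,1,2}$ & $\{(0,0),(0,1)\}$ & $n\,b(n)/2$\\
$P_{2,1,2}$ & $\{0,1\}^2$ & $n^2\,b(n)/8$\\
$\mathbf4$ or $\mathbf3+\mathbf2$ & infinite & as for all posets\\ \bottomrule
\end{tabular}
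\medskip
\caption{Examples with one forbidden poset. Here $P_{p,q,r}$ is the ordinal sum of antichains of sizes $p,q,r$, from bottom to top.}
\label{table:asympt}
\end{table}

\begin{remark}
The number of $Q$-free posets is asymptotic to $b(n)$ exactly when $Q$ has height three and has $4$-layerings of both shapes $(1,0)$ and $(0,1)$. This identifies all posets which can replace $\mathbf3+\mathbf1$ in~\cite[Theorem~4.4]{GMR}. Related criticality results for graphs appear in~\cite{BB,NY}. Other forbidden posets behave quite differently: almost all $P_{2,1,2}$-free posets have height four, although almost all posets have height three.
\end{remark}

No case of the theorem is vacuous, even with a single forbidden poset.

\begin{proposition}
Every finite nonempty down-set $\Lambda\subset\NN^2$ is the diagram of the $Q$-free posets for some $Q$.
\end{proposition}

\begin{proof}
Let $(a_0,d_0),\dots,(a_r,d_r)$ be the minimal elements of $\NN^2\setminus\Lambda$, where $0=a_0<\dots<a_r$ and $d_0>\dots>d_r=0$. Let $Q$ have the three layers $\{x_1,\dots,x_{a_r}\}$, $\{y_1,\dots,y_r\}$ and $\{z_1,\dots,z_{d_0}\}$. Put $x_p\prec y_j$ iff $p\le a_j$, and $y_j\prec z_q$ iff $q\le d_{j-1}$. For $0\le i\le r$, the sets
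\[
  \{x_p\}_{p\le a_i},\quad \{x_p\}_{p>a_i}\cup\{y_j\}_{j\le i},\quad
  \{y_j\}_{j>i}\cup\{z_q\}_{q>d_i},\quad \{z_q\}_{q\le d_i}
\]
form a $4$-layering of shape $(a_i,d_i)$.

In any $4$-layering of $Q$, each $y_j$ lies in $V_1\cup V_2$. Let $i$ be the largest index with $y_i\in V_1$, or $0$ if there is none. Then $|V_0|\ge a_i$. Also $|V_3|\ge d_i$, since either $i=r$ or $y_{i+1}\in V_2$.
\end{proof}

We prove \autoref{thm:asympt} through a series of lemmas. We first find two large layers in a typical member of $\CC$, and then study how each vertex attaches to them. From now on $\Lambda$ is finite and nonempty, and $n$ is large in terms of all constants.

\subsection{Layered posets}

\begin{lemma}\label{lem:layered}
The number $N(n)$ is asymptotic to~\eqref{eq:intro-asympt}, and it equals $2^{n^2/4+n+O(\log n)}$. Among the $n$-vertex posets having a $4$-layering with shape in $\Lambda$, there are at least $(1-2^{-\Omega(n)})N(n)$ labelled ones and at most $(1+2^{-\Omega(n)})N(n)/n!$ unlabelled ones.
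\end{lemma}

\begin{proof}
Layers of sizes $a,b,c,d$ have $ab+bc+cd=i(n-i)-ad$ pairs in consecutive layers, where $i=a+c$. So $N(n)$ counts labelled posets equipped with a $4$-layering with shape in $\Lambda$. Since $i(n-i)=n^2/4-(i-n/2)^2$, the terms with $|i-n/2|>t$ form a proportion at most $n^{O(1)}2^{-t^2}$ of $N(n)$, and likewise of $b(n)$. Taking $t=\log n$ gives the first statement. Taking $t=n/200$ shows that we may assume $|b-n/2|,|c-n/2|\le n/100$, at the cost of an error which stays exponentially small after multiplication by $n!$.

Fix such layers and choose the relations between consecutive layers uniformly at random. Consider the altitudes $|D(x)|-|U(x)|$, as in~\cite{SkR}. By Hoeffding's inequality, with probability $1-2^{-\Omega(n)}$ the altitudes in the four layers are all within $n/10$ of $-3n/4$, $-n/4$, $n/4$ and $3n/4$ respectively. A poset has at most one layering with this property, which gives the lower bound.

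Each vertex belongs to at least $n/3$ pairs in consecutive layers. So a layer-preserving permutation which moves $j$ vertices moves at least $jn/6$ such pairs. It therefore fixes at most a proportion $2^{-jn/12}$ of the posets with these layers. By Burnside's lemma, they fall into at most
\[
  \frac{2^{ab+bc+cd}}{a!\,b!\,c!\,d!}\Big(1+\sum_{j\ge2}n^j2^{-jn/12}\Big)
\]
isomorphism classes. Summing over the sizes gives the upper bound.
\end{proof}

\subsection{Cores}

Call a family of graphs or posets \emph{negligible} if, for some $\delta>0$, it has at most $2^{(1/4-\delta)n^2}$ members on $\{1,\dots,n\}$ for all large $n$. The next two lemmas are standard.

\begin{lemma}\label{lem:stability}
For each $\theta>0$, the triangle-free graphs which cannot be made bipartite by deleting at most $\theta n^2$ edges form a negligible family.
\end{lemma}

\begin{proof}
By the container theorem~\cite{BMS,ST}, there are $2^{o(n^2)}$ graphs on $\{1,\dots,n\}$, each with $o(n^3)$ triangles, such that every triangle-free graph on this set is a subgraph of one of them. By the removal lemma~\cite{RS}, each container can be made triangle-free by deleting $o(n^2)$ edges. By the stability theorem~\cite{Si}, there is a $\delta>0$ such that a triangle-free graph with at least $(1/4-3\delta)n^2$ edges can be made bipartite by deleting at most $\theta n^2/2$ edges. So the graphs in question lie in containers with at most $(1/4-2\delta)n^2$ edges.
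\end{proof}

A pair $(T_1,T_2)$ of disjoint sets in an $n$-vertex graph is \emph{$\gamma$-uniform} if, for all $X\subseteq T_1$ and $Y\subseteq T_2$, the number of edges between $X$ and $Y$ is within $\gamma n^2$ of $|X||Y|/2$. By Hoeffding's inequality and a union bound, a uniformly random bipartite graph fails this with probability at most $2^{n+1}e^{-8\gamma^2n^2}$.

\begin{lemma}\label{lem:embedding}
Let $(T_1,T_2)$ be $\gamma$-uniform, and let $X_1,\dots,X_p\subseteq T_1$ and $Y_1,\dots,Y_q\subseteq T_2$ be sets of size at least $\alpha n$, not necessarily disjoint. If $\gamma$ is small enough in terms of $\alpha$ and $p+q$, then there are distinct $x_i\in X_i$ and $y_j\in Y_j$ with any prescribed pattern of edges and non-edges $x_iy_j$.
\end{lemma}

\begin{proof}
The number of suitable tuples is a sum of products of $pq$ indicator functions. Replace these by $1/2$, one at a time. By uniformity, applied with all vertices but two fixed, each step changes the sum by at most $\gamma n^{p+q}$. So there are at least $(2^{-pq}\alpha^{p+q}-pq\gamma)n^{p+q}$ tuples, of which $O(n^{p+q-1})$ repeat a vertex.
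\end{proof}

The following rough form of the Kleitman--Rothschild theorem has an exceptional family much smaller than $b(n)$. Compare~\cite[Lemma~3.1]{Li}, which is also proved with containers.

\begin{lemma}\label{lem:rough}
For each $\beta>0$, every $n$-vertex poset outside a negligible family has a $3$-layered subposet with at least $(1-\beta)n$ vertices.
\end{lemma}

\begin{proof}
Put $\alpha=\min(\beta/9,1/200)$ and $h=\lceil\alpha n\rceil$. Choose $\gamma$ small in terms of $\alpha$, and then $\theta$ small in terms of both. A poset is determined by a linear extension and its cover graph, which is triangle-free. Since $n!=2^{o(n^2)}$, \autoref{lem:stability} lets us assume that the cover graph has a vertex partition $(T_1,T_2)$ with at most $\theta n^2$ edges inside the parts.

The number of choices for the linear extension, the partition and these edges is at most $2^{\theta'n^2}$, where $\theta'\to0$ as $\theta\to0$. Counting the choices of edges between the parts, we may therefore also assume that:
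\begin{enumerate}[(a)]
\item $|T_1|,|T_2|\ge0.4n$, and $(T_1,T_2)$ is $\gamma$-uniform in the cover graph;
\item neither part contains $h$ disjoint \emph{poor} pairs, where a pair is poor if it has fewer than $n/16$ common neighbours in the other part.
\end{enumerate}
For (b), note that in a random bipartite graph disjoint pairs from one part are poor independently, each with probability $2^{-\Omega(n)}$, and that there are $n^{O(n)}$ ways to choose the pairs.

Cut the linear extension into consecutive segments $I_0,I_1,I_2,I_3$ as follows. End $I_0$ as soon as it contains $h$ vertices of one part, say $T_1$. End $I_1$ as soon as it contains $h$ vertices of $T_2$, and $I_2$ as soon as it contains $h$ vertices of $T_1$. Let $I_3$ be the rest. If the vertices run out, the later segments are empty.

The segment $I_3$ has fewer than $h$ vertices of $T_2$. Otherwise \autoref{lem:embedding} would give a $4$-cycle $x_0x_1x_2x_3$ in the cover graph with $x_i\in I_i$. Then $x_0\prec x_1\prec x_2\prec x_3$, so $x_3$ could not cover $x_0$. Thus the sets
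\[
  X=T_1\cap(I_0\cup I_1),\qquad Y=T_2\cap I_2,\qquad Z=T_1\cap I_3
\]
omit at most $4h$ vertices. Take a maximal family of disjoint poor pairs in each part, and remove its vertices from these sets. In all, at most $8h\le9\alpha n<n/16$ vertices are now omitted.

Any two vertices of $X\cup Z$ now have a common neighbour in $Y$, and any two vertices of $Y$ have one in $X\cup Z$. Two vertices with a common upper cover or a common lower cover are incomparable, so $X$, $Y$ and $Z$ are antichains. If $x\in X$ and $z\in Z$, then a common neighbour $y$ gives $x\prec y\prec z$. Hence $(X,Y,Z)$ is a $3$-layering.
\end{proof}

\begin{definition}[core]
A \emph{$\gamma$-core} of an $n$-vertex poset is a pair $(A_1,A_2)$ of disjoint sets of size at least $(1/2-\gamma)n$ which is $\gamma$-uniform in the comparability graph, and such that no vertex of $A_2$ lies below a vertex of $A_1$.
\end{definition}

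\begin{proposition}\label{prop:core}
For each sufficiently small $\gamma>0$, every poset in $\CC$ outside a negligible family has a $\gamma$-core.
\end{proposition}

\begin{proof}
Since $\Lambda$ is finite, some $3$-layered poset $Q$ is not in $\CC$. Choose $\gamma'\le\gamma$ small in terms of $\gamma$ and $Q$, and then $\beta$ small in terms of $\gamma'$. Take $(X,Y,Z)$ from \autoref{lem:rough}. The poset is determined by these three sets, the relations involving omitted vertices, and the comparability graph between $X\cup Z$ and $Y$. There are at most $4^n3^{\beta n^2}$ choices for the first two items. So outside a negligible family, $X\cup Z$ and $Y$ have size at least $(1-\gamma)n/2$ and form a $\gamma'$-uniform pair in the comparability graph.

If both $X$ and $Z$ had at least $\gamma n/2$ vertices, \autoref{lem:embedding} would give a copy of $Q$. Hence $(X,Y)$ or $(Y,Z)$ is a $\gamma$-core.
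\end{proof}

\subsection{Traces}

The set $\NN^2\setminus\Lambda$ has finitely many minimal elements. For each of them, fix a \emph{witness}: a poset outside $\CC$ with a $4$-layering of that shape. Let $m\ge2$ be an upper bound on the sizes of the witnesses, and let $\gamma$ be sufficiently small in terms of $m$.

Let $P$ have a $\gamma$-core $(A_1,A_2)$. Call a set \emph{small} if it has fewer than $2\sqrt\gamma\,n$ elements, and call a subset of $A_i$ \emph{cosmall} if its complement in $A_i$ is small. By uniformity, between a subset of $A_1$ and a subset of $A_2$, neither of them small, there is both a comparable pair and an incomparable pair. A similar property is used to place exceptional vertices in~\cite[Section~3]{Li}.

\begin{lemma}\label{lem:types}
Every vertex $x$ of $P$ fits a row of the following table, where $*$ denotes an unrestricted set.
\begin{center}
\upshape
\begin{tabular}{ccccc}
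\toprule
Row & $U(x)\cap A_1$ & $U(x)\cap A_2$ & $D(x)\cap A_1$ & $D(x)\cap A_2$\\ \midrule
$0$ & $*$ & cosmall & small & small\\
$1$ & small & $*$ & small & small\\
$2$ & small & small & $*$ & small\\
$3$ & small & small & cosmall & $*$\\ \bottomrule
\end{tabular}
\end{center}
For $i=1,2$, all but at most $20\gamma n$ vertices of $A_i$ fit only row $i$ and have at least $n/8$ elements in their starred set.
\end{lemma}

\begin{proof}
Every vertex of $D(x)$ is below every vertex of $U(x)$, so at least one of $D(x)\cap A_1$ and $U(x)\cap A_2$ is small.

Suppose that $U(x)\cap A_1$ is not small. None of its vertices is comparable to a vertex of $A_2\setminus U(x)$, so $U(x)\cap A_2$ is cosmall. Then $D(x)\cap A_1$ and $D(x)\cap A_2$ are small, and $x$ fits row~$0$. Dually, if $D(x)\cap A_2$ is not small, then $x$ fits row~$3$. In the remaining case $x$ fits row~$1$ or row~$2$.

We have $|A_2|/2-n/8\ge n/10$. So by uniformity at most $10\gamma n$ vertices $x\in A_1$ have $|U(x)\cap A_2|<n/8$, and at most $10\gamma n$ have $|A_2\setminus U(x)|<n/8$. The others can only fit row~$1$. The argument for $A_2$ is dual.
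\end{proof}

\begin{definition}[trace, deficient set]
Assign each vertex to the first row which it fits, and let $V_i$ be the set of vertices assigned to row $i$. The \emph{trace} of a vertex is its starred set. If $S$ is a subset of $V_0\cup V_2$ or of $V_1\cup V_3$ with $s$ elements, then their traces cut $A_1$ or $A_2$, respectively, into the $2^s$ cells of a Venn diagram. We call $S$ \emph{deficient} if $1\le s\le m$ and some cell has fewer than $n/2^{s+2}$ elements.
\end{definition}

The next two lemmas show that a poset without deficient sets has exactly the required structure, and that there are few ways to attach a deficient set.

\begin{lemma}\label{lem:generic}
If $P\in\CC$ has a $\gamma$-core with no deficient set, then $(V_0,V_1,V_2,V_3)$ is a $4$-layering of $P$ with shape in $\Lambda$.
\end{lemma}

\begin{proof}
Every trace has at least $n/8$ elements, and so is not small. Hence $x\in V_0$ iff $U(x)\cap A_1$ is not small, $x\in V_0\cup V_1$ iff $U(x)\cap A_2$ is not small, and $x\in V_3$ iff $D(x)\cap A_2$ is not small. It follows that $x\prec y$ with $x\in V_i$ and $y\in V_j$ implies $i\le j$. If $i=j$, then the traces of $x$ and $y$ would be nested and $\{x,y\}$ would be deficient. So $i<j$.

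If $x\in V_i$ and $y\in V_{i+2}$, then their traces have a common element $z$, and $x\prec z\prec y$. If $x\in V_0$ and $y\in V_3$, then the trace of $y$ meets the cosmall set $U(x)\cap A_2$, so again $x\prec y$. Thus we have a $4$-layering.

Suppose that its shape is not in $\Lambda$. Then some witness has a layering $(Q_0,Q_1,Q_2,Q_3)$ with $|Q_0|\le|V_0|$ and $|Q_3|\le|V_3|$. Identify $Q_0$ and $Q_3$ with arbitrary subsets of $V_0$ and $V_3$ of the same sizes. The relations of a vertex of $Q_1$ with $Q_0$ specify a cell of $A_1$, which is all of $A_1$ if $Q_0$ is empty. This cell has at least $n/2^{m+2}$ elements, and by \autoref{lem:types} at least $n/2^{m+3}$ of them lie in $V_1$. In the same way, each vertex of $Q_2$ has at least $n/2^{m+3}$ candidates in $A_2\cap V_2$.

By \autoref{lem:embedding}, we can choose distinct candidates with the required relations between $Q_1$ and $Q_2$. All other relations are fixed by the layering. So $P$ contains the witness, contradicting $P\in\CC$.
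\end{proof}

\begin{lemma}\label{lem:deficient}
Let $\eta=4^{-m}/25$ and $1\le s\le m$. Fix a poset $P'$ with $n-s$ vertices and a set $S$ of $s$ new vertices. At most $2^{sn/2-\eta n}$ posets $P$ on these $n$ vertices induce $P'$ and have a $\gamma$-core for which $S$ is deficient.
\end{lemma}

\begin{proof}
We first show that $P'$ nearly determines the core. Let $M$ be the set of vertices with negative altitude in $P'$. A vertex in row~$1$ has at most $(4\sqrt\gamma+2\gamma)n$ vertices below it, and dually for row~$2$. So by \autoref{lem:types}, all but $20\gamma n$ vertices of $A_1\setminus S$ lie in $M$, and all but $20\gamma n$ vertices of $A_2\setminus S$ lie outside $M$. Hence $A_1$ and $A_2$ differ from $M$ and its complement in at most $43\gamma n$ vertices each.

The poset $P$ is determined by the core and the following data for each $x\in S$: its row, its three small or cosmall sets, its relations with the at most $2\gamma n$ vertices outside the core, and its trace. Apart from the traces, there are at most $2^{\zeta n}$ choices in all, where $\zeta\to0$ as $\gamma\to0$ with $m$ fixed.

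The $s$ traces lie in one set $A_i$, with $0.45n\le|A_i|\le(1/2+\gamma)n$. If they are chosen uniformly at random, then the size of each cell is binomial with mean at least $0.45n/2^s$. By Hoeffding's inequality, some cell has fewer than $0.25n/2^s$ elements with probability at most $2^s\exp(-0.08\cdot4^{-s}n)\le2^{-2\eta n}$. So there are at most $2^{\zeta n+s(1/2+\gamma)n-2\eta n}$ posets, and $\zeta+m\gamma\le\eta$ when $\gamma$ is small.
\end{proof}

\begin{proof}[Proof of \autoref{thm:asympt}]
Put $g(n)=N(n)/n!$. By \autoref{lem:generic}, a poset in $\CC$ has a $4$-layering with shape in $\Lambda$, or has no $\gamma$-core, or has a $\gamma$-core with a deficient set. Deleting a deficient set leaves a poset in $\CC$. So \autoref{lem:layered}, \autoref{prop:core} and \autoref{lem:deficient} give, for some $\delta>0$,
\[
  \cu(n)\le\big(1+2^{-\Omega(n)}\big)g(n)+2^{(1/4-\delta)n^2}+\sum_{s=1}^m2^{sn/2-\eta n}\,\cu(n-s).
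\]
By \autoref{lem:layered}, we have $g(n)=2^{n^2/4+O(n\log n)}$ and $g(n-s)/g(n)=2^{-sn/2+O(\log n)}$. Hence, for some $\eps>0$ and all large $n$, the ratio $q(n)=\cu(n)/g(n)$ satisfies
\[
  q(n)\le1+2^{-\eps n}+2^{-\eps n}\max_{1\le s\le m}q(n-s).
\]
By induction $q(n)$ is bounded, and then the same inequality gives $q(n)\le1+O(2^{-\eps n})$.

Every poset having a $4$-layering with shape in $\Lambda$ belongs to $\CC$. So, after decreasing $\eps$ if necessary, \autoref{lem:layered} gives
\[
  \big(1-O(2^{-\eps n})\big)N(n)\le\cl(n)\le n!\,\cu(n)\le\big(1+O(2^{-\eps n})\big)N(n).
\]
This proves (i) and (ii). The lower bound counts only posets having a $4$-layering with shape in $\Lambda$, and each isomorphism class accounts for at most $n!$ of them, so (iii) follows too. The last statement is part of \autoref{lem:layered}.
\end{proof}

\end{document}
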